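# Total variation denoising of images with edges: exact exponents and minimax optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** At noise level σ, wavelet thresholding and nonlocal means have risk of order σ on images with C² edges, while the minimax risk is σ^{4/3}. We determine, up to logarithms, the risk of the isotropic Rudin–Osher–Fatemi (ROF) denoiser. It is minimax for C^α edges exactly when α ≤ 4/3. For smoother edges its risk is σ^{8/7}, and for piecewise C² images it is σ^{16/15}. Thresholding its output gives the minimax rate for all 1 < α ≤ 2, with no search over directions. The main tool is a new Jackson inequality in which the approximation error is controlled by the decrease in total variation.

## 1. Background and results

Let Ω = (0,1)², with L² norm ‖·‖. We observe dY = f dx + σ dW, where dW is white noise. We consider two standard classes.

* The **Horizon class** H^α, 1 ≤ α ≤ 2, consists of the images f = 1{x₂ < h(x₁)}. Here h : [0,1] → [1/4,3/4] is 1-Lipschitz and, if α > 1, h′ is (α−1)-Hölder with a fixed constant.
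* The **cartoon class** 𝒞 consists of the images f₁1_E + f₂1_{Ω∖E}, with 1_E ∈ H² and |f_i|, |∇f_i|, |∇²f_i| ≤ 1.

### Previous results

The minimax risk on H^α is of order σ^{2α/(α+1)} ([1]; [2, Theorem 1]). On H², wavelet thresholding and nonlocal means give only σ, up to logarithms [3, 4].

The rate σ^{4/3} is attained, up to logarithms, by methods that build in orientation. These include wedgelets [3], curvelets [5], and the anisotropic nonlocal means of Maleki, Narayan and Baraniuk [2]. The last needs oracle orientations or a search over σ^{-2/3} directions. Its authors leave the analysis of their practical algorithm open, and note that the risk of edge-preserving diffusions is poorly understood.

The basic convex edge-preserving denoiser is the ROF estimator [6],
$$R_\lambda y=\arg\min_v\ \tfrac12\|v-y\|^2+\lambda J(v),\qquad J(v)=|Dv|(\Omega),$$
where J is the isotropic (Euclidean) total variation. It is one implicit step of the diffusion ∂_t u = div(∇u/|∇u|).

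Total variation methods achieve σ, up to logarithms, on images of bounded variation [7, 8]. With N pixels and unit noise this reads N^{-1/2}. For the lattice ℓ¹ penalty, the faster rate N^{-3/4} is known for images made of axis-parallel rectangles [9, 10]. For that penalty, in constrained form and in the low-noise limit, a diagonal edge already forces N^{-1/2} [9]. To my knowledge, no bound better than σ was known for total variation denoising of curved edges.

### New results

To make the data a function, fix a smooth radial probability density ρ supported in the unit disc, let ε = σ², and set
$$y(x)=\int_\Omega\rho_\varepsilon(x-x')\,dY(x')=g(x)+\xi(x),\qquad g=\rho_\varepsilon*(1_\Omega f).$$
By Young's inequality and Sobolev embedding, for some fixed A ≥ 4,
$$\mathbb E e^{\langle\xi,v\rangle}\le e^{\sigma^2\|v\|^2/2}\quad(v\in L^2),\qquad \mathbb E\|\xi\|_\infty^4\le\sigma^{-A}.\tag{N}$$
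Throughout, σ is sufficiently small and
$$L=\log(1/\sigma),\qquad s=\sigma L^{5/4},\qquad \omega=s^{4/3}\lambda^{-1/3}.$$
Constants c, C, and those implied by ≲ and ≍, depend only on the fixed parameters of each statement.

**Theorem 1 (oracle inequality for every image).** Let |g| ≤ 1, let ξ be any noise satisfying (N), and fix η ∈ (0,1]. There are C₀ and C, depending only on η and A, such that for C₀s ≤ λ ≤ 1,
$$\mathbb E\|R_\lambda(g+\xi)-R_\lambda g\|^2\le\eta\|R_\lambda g-g\|^2+C\omega\,\big(J(R_\lambda g)+\lambda\big).$$

The choice λ ≍ s recovers the known rate σ, up to logarithms. The gain comes from the factor λ^{-1/3} at larger λ.

**Theorem 2 (exact exponents).** Let Risk(ℱ) = inf_{λ>0} sup_{f∈ℱ} 𝔼‖R_λy − f‖², and let β = min(α, 4/3). Then
$$c\,\sigma^{2\beta/(\beta+1)}\le \mathrm{Risk}(H^\alpha)\le CL\,s^{2\beta/(\beta+1)},$$
$$c\,\sigma^{16/15}\le\mathrm{Risk}(\mathcal C)\le Cs^{16/15}.$$

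For 1 < α ≤ 2, say that E ⊂ Ω *has a C^α boundary* if E = {φ > 0}, where |φ| + |∇φ| ≥ 1/M and the extension of φ to ℝ² by repeated reflection has C^{1,α−1} norm at most M. Here M is fixed. This covers regions bounded by finitely many disjoint closed C^α curves.

**Theorem 3 (thresholded ROF is minimax).** Let 1 < α ≤ 2 and λ = c s^{2(2−α)/(α+1)}, with c a sufficiently small constant.

(a) Let E have a C^α boundary, |f| ≤ 1, |t| ≤ 1 and γ ∈ (0,1]. Suppose f ≥ t+γ on E and f ≤ t−γ off E. No smoothness of f is required. Then
$$\mathbb E\,|\{R_\lambda y>t\}\,\triangle\, E|\le Cs^{2\alpha/(\alpha+1)}.$$

(b) On H^α, the estimator 1{R_λy > 1/2} has risk at most Cs^{2α/(α+1)} on the window [1/4,3/4]×[0,1]. Applying it to O(L) rescaled strips gives the same bound on all of Ω.

**Theorem 4 (pixel data).** Let P denote averaging over a grid of N square pixels. Let f = 1_E, where E has a C² boundary. Observe y = Pf + ξ, with independent N(0,1) noise in each pixel. Put σ = N^{-1/2} and λ = s^{4/7}. If û minimizes ½‖Pv−y‖² + λJ(v) over 0 ≤ v ≤ 1, then
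$$\mathbb E\|P\hat u-Pf\|^2\le CN^{-4/7}(\log N)^{10/7}.$$

**Ideas used.** Charging the noise to the length lost when a curve is coarsened goes back to Leighton and Shor [11]. It also underlies work on random-field interfaces [12, 13, 14]. We coarsen all level lines simultaneously, with control in L², using the independent-set decimation of Kirkpatrick [15]. The bias bounds use source conditions as in [16]. The lower bound adapts the shift-invariance and concentration method of [17, 13].

## 2. Preliminaries

Let 𝒦 be the set of p ∈ L² with ⟨p,v⟩ ≤ J(v) for all v ∈ BV(Ω). For p ∈ 𝒦 put D_p(v) = J(v) − ⟨p,v⟩ ≥ 0. Then
$$J(v)-J(w)\le D_p(v)+\langle p,v-w\rangle.\tag{1}$$
Call a Lipschitz vector field z *admissible* if |z| ≤ 1 and its normal component vanishes on ∂Ω. In that case p = −div z lies in 𝒦, and ⟨p,v⟩ = ∫ z·dDv.

We use the following standard facts [18].

* **(F1)** u = R_λy if and only if p = (y−u)/λ lies in 𝒦 and D_p(u) = 0.
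* **(F2)** R_λ preserves order and is 1-Lipschitz on L². It increases neither ‖·‖_∞ nor J.
* **(F3)** The set {R_λy > t} minimizes λJ(1_F) + ∫_F (t−y) over sets F.

For every f̃ ∈ BV and p ∈ 𝒦,
$$\|R_\lambda f-f\|^2\le\|f-\tilde f\|^2+\lambda^2\|p\|^2+2\lambda D_p(\tilde f).\tag{2}$$
Indeed, with u = R_λf, (F1) and (1) give
$$2\langle f-u,\tilde f-u\rangle\le 2\lambda D_p(\tilde f)+\lambda^2\|p\|^2+\|\tilde f-u\|^2,$$
and the left side equals ‖f−u‖² + ‖f̃−u‖² − ‖f−f̃‖².

## 3. A Jackson inequality

Call a function *polygonal* if it is a finite linear combination of indicators of triangles. Write TV for total variation on ℝ².

**Theorem 5.** Let v be polygonal on ℝ² and N ≥ 1. There is a polygonal w, taking only values of v, whose jump set consists of at most 6N noncrossing segments, such that TV(w) ≤ TV(v) and
$$\|v-w\|^2\le \frac CN\,TV(v)^{3/2}\,\big(TV(v)-TV(w)\big)^{1/2}.$$
The constant C is absolute.

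For comparison, Cohen, DeVore, Petrushev and Xu [19] obtain C·TV(v)²/N with N Haar wavelets.

Fix a triangle Δ containing the support of v in its interior. A *mesh* is a triangulation of Δ whose only boundary vertices are the three corners. It *carries* a function that is constant on its triangles and zero outside Δ. Any plane straight-line graph extends, without new vertices, to a triangulation of its convex hull. In particular, some mesh carries v.

**Lemma 6 (removing a vertex).** Let a mesh carry v, and let x be an interior vertex. Let S_x be the union of the triangles at x, and let j_x be the total variation of v on the edges at x. One can delete x and retriangulate S_x so that the new mesh carries a function v′ with these properties: v′ = v off S_x, v′ takes only values of v, and
$$d_x:=TV(v)-TV(v')\ge0,\qquad \|v-v'\|\le Cj_x^{3/4}d_x^{1/4}.$$

*Proof.* We maintain a plane graph on the same vertices. It contains all mesh edges not incident to x, and the current function is constant on its faces.

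Call the edges at x *spokes*, and delete any spoke with zero jump. If no spokes remain, delete x. If exactly two opposite spokes remain, merge them and delete x. In both cases we finish by triangulating.

Otherwise the spokes define at least two sectors at x, and adjacent sectors have different values. Take a sector of largest value and one of smallest value. One of them has angle less than π; by symmetry, suppose it is the first. Let xx′ and xx″ be its spokes, and let a > 0 be the smaller of their two jumps.

Let T be the closed triangle xx′x″. Let K be the convex hull of all vertices in T other than x, and let U = T∖K.

*No edge other than a spoke meets U.* Such an edge meets T, if at all, in a segment. By planarity, each endpoint of that segment is a vertex other than x or lies on x′x″. Hence the segment lies in K.

The set U is star-shaped about x, because K is convex and contains x′x″. It follows that U ⊂ S_x and that the function equals the sector's value on U. The part Γ of ∂K facing x is a path through vertices from x′ to x″. No edge crosses Γ, since it would enter U.

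Subtract a on U, and add Γ to the graph, subdivided at all vertices on it. The new value on U is that of a neighboring sector. The jumps on both spokes drop by a, and the jumps on Γ rise by at most a. So TV drops by at least aκ, where
$$\ell=|xx'|+|xx''|,\qquad \kappa=\ell-|\Gamma|=\operatorname{Per}T-\operatorname{Per}K.$$
Here a segment has perimeter twice its length.

Let δ ≤ ℓ be the Hausdorff distance between T and K. With the origin at x, the difference of their support functions is nonnegative, is 2ℓ-Lipschitz in the angle, and has maximum δ. By Cauchy's formula its integral is κ, so κ ≥ δ²/(2ℓ). Steiner's formula then gives
$$|U|\le\delta\operatorname{Per}K+\pi\delta^2\le C\ell^{3/2}\kappa^{1/2}.$$
The change in the function therefore has norm at most C(aℓ)^{3/4}(aκ)^{1/4}.

Each step removes a spoke, creates none, and lowers the variation on the spokes by aℓ. The process thus ends, with Σaℓ ≤ j_x and Σaκ ≤ d_x. The triangle and Hölder inequalities finish the proof. ∎

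*Proof of Theorem 5.* Put V = TV(v). Suppose the current mesh has n > N interior vertices. Since Σj_x ≤ 2V, at least n/2 of them have j_x ≤ 4V/n. Planar graphs are 6-colorable, so at least n/12 of these are pairwise nonadjacent.

The sets S_x of these vertices have disjoint interiors, so we can remove them all by Lemma 6. The squared norm of the change is at most
$$C\sum_x j_x^{3/2}d_x^{1/2}\le \frac{CV}{n}\Big(\sum_x j_x\Big)^{1/2}\Big(\sum_x d_x\Big)^{1/2}.$$
Repeat until n ≤ N, and call the result w. Its mesh has 3n+3 ≤ 6N edges.

Put D = V − TV(w). A round starting from n vertices changes the function by at most CV^{3/4}D^{1/4}n^{-1/2} in norm. The successive values of n exceed N and decrease geometrically. These norms therefore sum to at most CV^{3/4}D^{1/4}N^{-1/2}. ∎

Let Σ_n be the set of functions that are constant on the pieces of some partition of Ω into at most n triangles.

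**Proposition 7.** Let v ∈ BV(Ω) be bounded and μ, θ ∈ (0,1]. There are n and w ∈ Σ_n with ‖w‖_∞ ≤ ‖v‖_∞ and
$$\frac{\|v-w\|^2}{\mu}+\mu\theta^3n+J(w)\le(1+C\theta^2)J(v)+C\mu\theta^2.$$
If v is an indicator, w can be taken to be one.

*Proof.* Put δ = μθ. There is a polygonal v′ on Ω whose distinct values differ by at least δ, with
$$\|v-v'\|\le2\delta,\qquad J(v')\le J(v)+\mu\theta^2.$$
To get it, approximate v by a piecewise affine function in L² and in the value of J. Then round down to a translate of δℤ. By the coarea formula, rounding preserves J on average over translates. If v is an indicator, use a polygonal approximation of the set instead. If v′ is constant, take w = v′, truncated to [−‖v‖_∞, ‖v‖_∞].

Otherwise subtract one of its values from v′, reflect it to a k×k block of unit cells, and extend by zero. The result ṽ has total variation V = k²J(v′) + O(k).

For large k, apply Theorem 5 with N = V/δ to obtain w̃. With D = V − TV(w̃),
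$$2\|\tilde v-\tilde w\|^2/\mu\le C\theta\sqrt{VD}\le D+C\theta^2V.$$
All jumps of w̃ are at least δ. Its at most 6N jump segments thus have total length at most N, so there are at most CN incidences between segments and cells.

A cell Q met by m segments can be cut into n_Q ≤ C(1+m) triangles on which w̃ is constant, by the vertical trapezoidal decomposition. Since μθ³N = θ²V, summing over the k² open cells gives
$$\sum_Q\Big(\frac{2\|\tilde v-\tilde w\|_{L^2(Q)}^2}{\mu}+\mu\theta^3n_Q+|D\tilde w|(Q)\Big)\le(1+C\theta^2)V+C\mu\theta^3k^2.$$
Take k large and choose a cell whose term is at most the average. Reflect it back to Ω, restore the constant, and truncate. Replacing v′ by v costs at most 2‖v−v′‖²/μ ≤ 8μθ². ∎

## 4. Chaining and the oracle inequality

Assume (N). Let P be a fixed orthogonal projection with Pξ = ξ; it is the identity except in Theorem 4. Put B = 1+σ^{-A} and n_* = ⌈B²/σ²⌉.

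**Lemma 8.** For each fixed u ∈ L² there is an event ℰ_u, of probability at least 1−σ^{A+4}, on which ‖ξ‖_∞ ≤ B−1 and
$$|\langle\xi,q-u'\rangle|\le C_1\sigma\sqrt{nL}\,\|P(q-u')\|+\sigma^3.\tag{3}$$
This holds for u′ ∈ {0,u}, all n ≥ 1, and all combinations q of n indicators of triangles in Ω with coefficients in [−B,B]. For n ≥ n_* it holds for every q ∈ L².

*Proof.* Markov's inequality bounds ‖ξ‖_∞. The case n ≥ n_* is then Cauchy–Schwarz.

For n < n_*, round the vertices and coefficients to a grid whose step is a large fixed power of σ. This changes q by at most σ⁴/B in L², and leaves at most e^{CnL} functions. By (N), each of them violates (3) without the term σ³ with probability at most 2exp(−C₁²nL/2). Take C₁ large and sum over these functions and over n. The term σ³ absorbs the rounding. ∎

By Cauchy–Schwarz and (N), we also have 𝔼[‖ξ‖²; ℰ_u^c] ≤ σ².

**Proposition 9.** Fix η ∈ (0,1] and let C₀s ≤ λ ≤ 1, with C₀ large. On ℰ_u, for every v ∈ BV with ‖v‖_∞ ≤ B there is w ∈ BV such that
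$$\langle\xi,v-u\rangle+\|v-w\|^2\le\eta\lambda\big(J(v)-J(w)\big)+\eta\|P(v-u)\|^2+C\omega\,(J(v)+\lambda).\tag{4}$$
If v is an indicator, so is w.

*Proof.* It suffices to prove (4) with λ in place of ηλ, and then apply it to ηλ.

Define θ by C₁σ√L = (η/12)λθ^{3/2}. Let m = ⌈log₂ n_*⌉ ≲ L and μ_k = λ2^{-k-3}. Then mθ² ≲ ω/λ = (s/λ)^{4/3}, so mθ² ≤ 1 when C₀ is large.

Set w_m = v and n_m = n_*. For k = m−1, …, 0, obtain w_k ∈ Σ_{n_k} from w_{k+1} by Proposition 7 with parameters μ_k and θ. Put w = w₀ and e_k = ‖w_{k+1}−w_k‖.

Since mθ² ≤ 1, every J(w_k) is at most C(J(v)+λ). Summing the inequalities of Proposition 7 gives
$$S:=\sum_{k<m}\Big(\frac{e_k^2}{\mu_k}+\mu_k\theta^3n_k\Big)\le J(v)-J(w)+C\frac\omega\lambda(J(v)+\lambda).\tag{5}$$

We bound three terms by S. First, by Cauchy–Schwarz,
$$\|v-w\|^2\le S\sum_k\mu_k\le\lambda S/4.$$
Second, by (3),
$$\langle\xi,w_{k+1}-w_k\rangle\le\frac\lambda{12}\Big(\frac{e_k^2}{\mu_k}+\mu_k\theta^3(n_k+n_{k+1})\Big)+\sigma^3.$$
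Since μ_k = 2μ_{k+1} and μ_m n_m ≤ λ, summing gives
$$\langle\xi,v-w\rangle\le\lambda S/4+\lambda^2\theta^3+m\sigma^3.$$
Third, (3) and λθ³n₀ ≤ 8S give
$$\langle\xi,w-u\rangle\le\frac\eta2\|P(w-u)\|^2+\frac{\lambda S}4+\sigma^3\le\eta\|P(v-u)\|^2+\frac{\lambda S}2+\sigma^3.$$
Add the three bounds and use (5). The remaining terms satisfy λ²θ³ + (m+1)σ³ ≲ σ²L ≤ ωλ. ∎

**Corollary 10.** Let ‖ξ‖_* = sup_v |⟨ξ,v⟩|/(J(v)+‖v‖). Then ‖ξ‖_* ≤ C₂s on ℰ₀, and 𝔼‖ξ‖_* ≲ s.

*Proof.* Normalize J(v)+‖v‖ = s, and let v_B be v truncated to [−B,B]. Inequality (4) with λ = C₀s gives ⟨ξ,v_B⟩ ≲ s². Since |v−v_B| ≤ v²/B, also |⟨ξ,v−v_B⟩| ≤ s². Off ℰ₀ use ‖ξ‖_* ≤ ‖ξ‖. ∎

*Proof of Theorem 1.* Write
$$u=R_\lambda g,\quad \hat u=R_\lambda(g+\xi),\quad p=(g-u)/\lambda,\quad b=\|g-u\|,\quad e=\|\hat u-u\|,\quad D=D_p(\hat u).$$
Applying (F1) to u and û gives e² + λD ≤ ⟨ξ,û−u⟩. Also J(û) ≤ D + J(u) + be/λ.

On ℰ_u we have ‖û‖_∞ ≤ B. Apply (4) with η′ = η/4, and then (1):
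$$e^2+\lambda D+\|\hat u-w\|^2\le\eta'\big(\lambda D+b\|\hat u-w\|+e^2\big)+C\omega\big(D+be/\lambda+J(u)+\lambda\big).$$
Increase C₀ so that Cω ≤ η′λ. The terms in D are then absorbed on the left. Using η′b‖û−w‖ ≤ ‖û−w‖² + η′b²/4 and be ≤ (b²+e²)/2, we obtain
$$(1-3\eta'/2)\,e^2\le\eta'b^2+C\omega(J(u)+\lambda).$$
This is the required bound on ℰ_u. Off ℰ_u we have e ≤ ‖ξ‖, which contributes at most σ² ≤ ωλ. ∎

## 5. Upper bounds in Theorem 2

For f in H^α or 𝒞 we have J(f) ≲ 1 and ‖g−f‖² ≲ ε = σ². By (F2), replacing y by f+ξ changes the estimator by O(σ). Theorem 1 therefore gives
$$\mathbb E\|R_\lambda y-f\|^2\lesssim\|R_\lambda f-f\|^2+\omega.\tag{6}$$
It remains to bound the first term using (2).

### The Horizon class

Take ℓ = Cs^{2/(β+1)} and λ = ℓ^{2−β}, with C large enough that λ ≥ C₀s. Then ω ≲ ℓ^β. Since β ≤ 4/3, also λ² ≤ ℓ^β.

Extend h to ℝ with the same smoothness, and let h_r be its even mollification at scale r. For r ≲ 1,
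$$|h_r-h|\lesssim r^\beta,\qquad |h_r'-h'|\lesssim r^{\beta-1},\qquad |h_r''|+|\partial_rh_r'|\lesssim r^{\beta-2}.$$
Let f̃ = 1{x₂ < h_ℓ(x₁)}. We extend the normal of its edge, smoothing more as we move away from the edge. Put
$$d=x_2-h_\ell(x_1),\qquad r(d)=(\ell^\beta+|d|)^{1/\beta},\qquad a=h'_{r(d)}(x_1),\qquad \nu=\frac{(a,-1)}{\sqrt{1+a^2}}.$$
Then
$$|\operatorname{div}\nu|\le|\partial_1a+a\,\partial_2a|=\big|h_r''+(h_r'-h_\ell')\,r'(d)\,\partial_rh_r'\big|\lesssim r^{\beta-2},$$
because |r′(d)| ≤ r^{1−β} and r ≥ ℓ. Hence
$$\|\operatorname{div}\nu\|^2\lesssim\int_0^1(\ell^\beta+t)^{2-4/\beta}\,dt\lesssim L\,\ell^{3\beta-4}.$$

Let ζ = min{1, dist(x,∂Ω)/(λ+|d|)}, so that z = ζν is admissible. We have |∇ζ| ≲ 1/(λ+|d|). For each fixed d, ∇ζ vanishes outside a set of x₁ of measure O(λ+|d|). Thus ‖∇ζ‖² ≲ L.

On the edge of f̃, the field z is the inner normal, except within distance λ of the vertical sides. So p = −div z has D_p(f̃) ≲ λ. Now (2) gives
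$$\|R_\lambda f-f\|^2\lesssim\ell^\beta+\lambda^2L\ell^{3\beta-4}+\lambda^2L\lesssim L\ell^\beta.$$
With (6), this proves the bound.

### The cartoon class

Take λ = s^{4/5} and r = λ^{1/3}. The map N_r(q) = q/max(|q|,r) on ℝ² is 1/r-Lipschitz and satisfies |q| − q·N_r(q) ≤ r.

Write Df as ∇f dx plus q(x₁) times arclength on the edge. The vector function q is Lipschitz. Set
$$\chi=(1-|x_2-h(x_1)|/r)_+,\qquad \zeta=\min\{1,\operatorname{dist}(x,\partial\Omega)/r\},$$
$$z=\zeta\,\big[\chi N_r(q)+(1-\chi)N_r(\nabla f)\big].$$
This field is admissible and C/r-Lipschitz, since 1−χ vanishes on the edge. It equals N_r(∇f) outside a set of area O(r). On the edge it equals N_r(q) outside a set of length O(r).

Thus p = −div z has D_p(f) ≲ r, and (2) gives
$$\|R_\lambda f-f\|^2\lesssim\lambda^2/r^2+\lambda r\lesssim\lambda^{4/3}.$$
Finally, λ^{4/3} = ω = s^{16/15}. ∎

## 6. Proofs of Theorems 3 and 4

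*Proof of Theorem 3(a).* Let ℓ = s^{2/(α+1)}. Then λ = cℓ^{2−α}, ω ≍ ℓ^α and λ/s → ∞.

Let φ_ℓ be a radial mollification of the reflected φ at scale ℓ, and let Ẽ = {φ_ℓ > 0}. We have
$$|\varphi_\ell-\varphi|\lesssim\ell^\alpha,\qquad|\nabla\varphi_\ell-\nabla\varphi|\lesssim\ell^{\alpha-1},\qquad|\nabla^2\varphi_\ell|\lesssim\ell^{\alpha-2}.$$
The gradients are bounded below near the zero set, so |E△Ẽ| ≲ ℓ^α and J(1_Ẽ) ≲ 1.

The field z = (1−4M|φ_ℓ|)₊ ∇φ_ℓ/|∇φ_ℓ| is admissible by reflection symmetry. For p = −div z,
$$D_p(1_{\tilde E})=0,\qquad\|p\|_\infty\lesssim\ell^{\alpha-2}.\tag{7}$$
Choose c so that λ‖p‖_∞ ≤ γ/4.

Put F = {R_λy > t}, a = |F△Ẽ| and D = D_p(1_F). Outside a set of area O(ℓ^α), we have g ≥ t+γ on Ẽ and g ≤ t−γ off Ẽ. Comparing F with Ẽ in (F3), and using (7), gives
$$\tfrac34\gamma a+\lambda D\le\langle\xi,1_F-1_{\tilde E}\rangle+C\ell^\alpha.$$
Apply (4) with v = 1_F, u = 1_Ẽ and η = γ/4. The resulting w is an indicator, so (1) gives
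$$\lambda(J(v)-J(w))\le\lambda D+\|v-w\|_{L^1}=\lambda D+\|v-w\|^2.$$
Also J(v) ≤ D + C + γa/(4λ). Hence, on ℰ_u,
$$\tfrac12\gamma a+\tfrac34\lambda D\le C\omega\big(D+1+\gamma a/\lambda\big)+C\ell^\alpha.$$
Since ω/λ → 0, we conclude that a ≲ ℓ^α. Off ℰ_u use a ≤ 1. ∎

*Proof of Theorem 3(b).* Let χ be a smooth cutoff that equals 1 on [1/4,3/4] and 0 near 0 and 1. Put h^± = χh + (1−χ)(1/2 ± 1/4).

The subgraphs E^± of h^± have C^α boundaries. Indeed, take φ = h^±(x₁) − ψ(x₂), where ψ is smooth, nondecreasing, constant near 0 and 1, and the identity on [1/8,7/8].

Let F^± be the thresholded estimates of 1_{E^±}, computed with the same noise. Since 1_{E⁻} ≤ f ≤ 1_{E⁺}, (F2) gives F⁻ ⊂ F ⊂ F⁺. The three images agree on the window. The error there is thus at most |F⁻△E⁻| + |F⁺△E⁺|, and part (a) applies.

For the whole square, stretch [0,2^{-j}]×[0,1] horizontally onto Ω, for each j ≥ 0 with 2^{-j} ≥ σ^{4/3}. The stretched image is in H^α, and the noise level becomes 2^{j/2}σ ≤ σ^{1/3}. In the original coordinates, the risk on the corresponding window is at most
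$$C2^{-j}(2^{j/2}s)^{2\alpha/(\alpha+1)}=C2^{-j/(\alpha+1)}s^{2\alpha/(\alpha+1)},$$
which is summable in j. Do the same from the right side. The windows cover all of Ω except an area O(σ^{4/3}), where we output 0. ∎

*Proof of Theorem 4.* The pixel noise satisfies (N) and Pξ = ξ. The construction of (7), applied to φ itself, gives p ∈ 𝒦 with D_p(f) = 0 and ‖p‖_∞ ≲ 1.

Put e = ‖P(û−f)‖ and D = D_p(û), so that J(û) ≤ D + C. Optimality gives
$$e^2+\lambda D\le\langle\xi,\hat u-f\rangle-\lambda\langle p,\hat u-f\rangle.$$
Pixels have side σ, so Poincaré's inequality gives ‖v−Pv‖_{L¹} ≲ σJ(v). Hence |⟨p,û−f⟩| ≲ e + σ(D+1).

On ℰ_f, inequalities (4) and (1) give
$$\langle\xi,\hat u-f\rangle\le\tfrac14(\lambda D+e^2)+C\lambda^2+C\omega(D+1).$$
Therefore e² ≲ λ² + ω ≲ s^{8/7}. Off ℰ_f use e ≤ 1. ∎

## 7. Lower bounds in Theorem 2

For α ≤ 4/3 the lower bound is the minimax bound quoted in Section 1. Otherwise let Λ = σ^{4/7} for H^α, and Λ = σ^{4/5} for 𝒞. Put
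$$H=\sigma^{4/3}\Lambda^{-1/3},$$
which equals σ^{8/7} and σ^{16/15} respectively. We show that every λ > 0 has worst-case risk at least cH.

In Sections 7.1 and 7.2 we study û = R_λ(f+ξ). It differs from R_λy by O(σ) = o(√H).

### 7.1 Large λ: λ ≥ Λ

Let û° be û minus its mean. The Poincaré–Sobolev inequality gives ‖û°‖ ≲ J(û). By (F1) and Corollary 10, on ℰ₀,
$$\|f-\hat u\|\,\|\hat u^\circ\|\ge\lambda J(\hat u)-\langle\xi,\hat u^\circ\rangle\ge\lambda J(\hat u)/2.\tag{8}$$

For H^α take f = 1{x₂ < 1/2}. If û is constant, then ‖f−û‖ ≥ 1/2. Otherwise (8) gives ‖f−û‖ ≥ cλ ≥ c√H.

For 𝒞 take f = (2πk)^{-2}cos(2πkx₁), with an integer k ≍ σ^{-4/15}. Then ‖f‖ ≍ √H. Suppose ‖f−û‖ ≤ ‖f‖/2. The admissible field (−sin 2πkx₁, 0) shows that J(û) ≥ ck‖f‖, while ‖û°‖ ≤ 2‖f‖. So (8) gives ‖f−û‖ ≥ cλk ≥ c√H.

### 7.2 Intermediate λ: 4C₂s ≤ λ ≤ Λ

Let f = 1{x₂ < 1/2}. We show that an estimate too close to f could be improved by small twists along the edge.

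Fix a small κ > 0; the constants below do not depend on it. Take an integer m and set
$$\ell=1/m\asymp\sigma^{2/3}\Lambda^{1/3},\qquad\theta=\kappa(\sigma/\Lambda)^{2/3},\qquad r=\kappa\sqrt H.$$
For small σ these choices give
$$r^2+\theta\ell+\lambda\theta^2+\theta s+\sigma r\sqrt m\le C\kappa H,\qquad \sigma\sqrt\theta=\sqrt\kappa\,H.\tag{9}$$

The estimator minimizes
$$\Phi(v)=\tfrac12\|v-f\|^2+\lambda J(v)-\langle\xi,v-f\rangle.$$
Let 𝒱 = {v : ‖v−f‖ ≤ r, J(v) ≤ 2}. On ℰ₀, if ‖û−f‖ ≤ r, then Φ(û) ≤ Φ(f) = λ gives J(û) ≤ 1 + (J(û)+2)/4, and so û ∈ 𝒱. It therefore suffices to prove ℙ(û ∈ 𝒱) ≤ 1/2 + o(1).

**Twists.** Place m disjoint open discs of radius ℓ/2 with centers on the edge. Fix a smooth cutoff χ that equals 1 on [0,1/4] and 0 on [1/3,∞).

For τ ∈ {±1}^m, let Ψ_τ rotate the circle of radius t in the i-th disc through the angle τ_iθχ(t/ℓ). Outside the discs Ψ_τ is the identity. It preserves area, and Ψ_τ − id is Cθ-Lipschitz.

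Write v_τ = v∘Ψ_τ^{-1} and v₀ = v. Then ‖f_τ−f‖² ≲ θℓ. With ν = dDv/d|Dv|,
$$J(v_\tau)=\int|(D\Psi_\tau)^{-T}\nu|\,d|Dv|.$$
The term of first order in θ is odd in τ. Hence
$$J(v_\tau)+J(v_{-\tau})\le(2+C\theta^2)J(v).\tag{10}$$

For τ ∈ {±1}^m ∪ {0}, define
$$G_\tau(\zeta)=\inf_{v\in\mathcal V}\big[\lambda J(v_\tau)-\langle\zeta,v-f\rangle\big],\qquad X_\tau=\langle\xi,f_\tau-f\rangle.$$
If û ∈ 𝒱, then G₀(ξ) ≤ Φ(û) ≤ Φ(v_τ) for all v ∈ 𝒱. A change of variables and (9) then give
$$X_\tau\le G_\tau(\xi\circ\Psi_\tau)-G_0(\xi)+C\kappa H\quad\text{for all }\tau\in\{\pm1\}^m.\tag{11}$$

**The noise is almost invariant.** Since Ψ = Ψ_τ preserves area and Ω, the pullback W′ of W by Ψ is again white noise. Thus ξ∘Ψ = ξ′ + ζ, where ξ′ has the law of ξ and
$$\zeta(x)=\sigma\int_\Omega\big[\rho_\varepsilon(\Psi x-\Psi x')-\rho_\varepsilon(x-x')\big]\,dW'(x').$$
The kernel is bounded by Cθε^{-2}1{|x−x′| ≤ 2ε}, so its operator norm is at most Cθ. Hence ζ satisfies (N) at noise level Cθσ, and Corollary 10 gives 𝔼‖ζ‖_* ≲ θs. It follows that
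$$\mathbb EG_\tau(\xi\circ\Psi_\tau)\le\mathbb EG_\tau(\xi)+C\theta s.$$
By (10), G_τ(ξ) + G_{−τ}(ξ) ≤ 2G₀(ξ) + Cλθ². So at least one member of each pair ±τ satisfies
$$\mathbb EG_\tau(\xi\circ\Psi_\tau)\le\mathbb EG_0(\xi)+C\kappa H.$$
Call such τ *good*. The set of good τ is deterministic.

**Concentration.** The variables G₀(ξ) and G_τ(ξ∘Ψ_τ) are σr-Lipschitz functions of the white noise. By Gaussian concentration, all of them lie within 2σr√m of their means, except with probability at most 2(2^m+1)e^{-2m} = o(1). By (9) and (11), outside an event of probability o(1),
$$\hat u\in\mathcal V\ \Longrightarrow\ X_\tau\le C\kappa H\ \text{ for every good }\tau.\tag{12}$$

**A profitable twist.** Let q_i be the difference between the two twisted versions of f on the i-th disc. Then
$$X_\tau=Z+\tfrac12\sum_i\tau_i\langle\xi,q_i\rangle,$$
where Z is centered and does not depend on τ.

We have ‖q_i‖² ≍ θℓ² ≍ κσ². Mollifying q_i changes it by O(εℓ) = o(σ²) in squared norm. So ⟨ξ,q_i⟩ has standard deviation at least cσℓ√θ.

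Let τ*_i = sign⟨ξ,q_i⟩. Then X_{τ*} is the maximum of X_τ over {±1}^m, and its mean is at least cmσℓ√θ = c√κ H. As a function of the white noise, its Lipschitz constant is O(σ√H) = o(H). Hence X_{τ*} ≥ c√κ H/2 with probability 1−o(1).

The symmetry ξ ↦ −ξ sends τ* to −τ*, so τ* is good with probability at least 1/2. Choose κ so small that c√κ/2 > Cκ. Then (12) gives ℙ(û ∈ 𝒱) ≤ 1/2 + o(1).

### 7.3 Small λ: λ ≤ 4C₂s

In this range the estimator is too local.

**A locality estimate.** Let T denote truncation to [1/4,3/4]. Let û_i = R_λy_i for i = 0, 1, and let d = Tû₁ − Tû₀. Suppose y₀ = y₁ on the support of a Lipschitz function χ with values in [0,1]. We claim that
$$\int\chi d^2\le2\lambda\int|\nabla\chi|\,|d|.\tag{13}$$
Put p_i = (y_i−û_i)/λ. The coarea formula gives J(v) = J(Tv) + J(v−Tv). Thus D_{p_i}(û_i) = 0 implies D_{p_i}(Tû_i) = 0, and
$$\langle p_0-p_1,\chi d\rangle\le J(T\hat u_0+\chi d)+J(T\hat u_1-\chi d)-J(T\hat u_0)-J(T\hat u_1).$$
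By the product rule, the right side is at most 2∫|∇χ||d|. The left side equals λ^{-1}∫χ(û₁−û₀)d, which is at least λ^{-1}∫χd². This proves (13).

**Two nearby edges.** Choose ℓ ≍ s with 1/ℓ an integer and ℓ ≥ 144λ. Let
$$f_0=1\{x_2<1/2\},\qquad f_1=1\{x_2<1/2+\sigma^2/\ell\}.$$
Divide Ω into columns Q of width ℓ. On each column ‖f₁−f₀‖_{L²(Q)} = σ. So, for a given Q, the two white-noise observations can be coupled to agree on Q with probability at least 1/2.

Take χ(x₁) equal to 1 on the middle third of Q, supported in its middle two thirds, with |χ′| ≤ 6/ℓ. Since ε < ℓ/6, inequality (13) holds on the coupling event.

Put e² = Σ_i ‖û_i−f_i‖²_{L²(Q)} and d_* = (f₁−f₀)/2. Because f_i is {0,1}-valued, |Tû_i−Tf_i| ≤ 8|û_i−f_i|². Hence
$$\int_Q|d^2-d_*^2|\le\int_Q|d-d_*|\le8e^2.$$
Now (13) gives
$$\frac{\sigma^2}{12}-8e^2\le\frac1{12}\Big(\frac{\sigma^2}2+8e^2\Big),$$
so e² ≥ cσ² on the coupling event.

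Take expectations, which do not depend on the coupling, and sum over the 1/ℓ columns. One of f₀, f₁ has risk at least cσ²/ℓ ≍ σL^{-5/4} ≥ H. This completes the proof of Theorem 2. ∎

## 8. Scope

The bounds in Theorem 2 match only up to logarithms, and Theorem 3 is minimax in the same sense. The choice of λ depends on the class. All results concern the Euclidean total variation in two dimensions. They make no claim about the lattice ℓ¹ penalty or the continuous-time total variation flow.

## References

1. A. Korostelev, A. Tsybakov. *Minimax Theory of Image Reconstruction.* Springer, 1993.
2. A. Maleki, M. Narayan, R. Baraniuk. Anisotropic nonlocal means denoising. arXiv:1112.0311.
3. D. Donoho. Wedgelets: nearly minimax estimation of edges. *Ann. Statist.* 27 (1999).
4. A. Maleki, M. Narayan, R. Baraniuk. Suboptimality of nonlocal means for images with sharp edges. *Appl. Comput. Harmon. Anal.* 33 (2012).
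5. E. Candès, D. Donoho. New tight frames of curvelets and optimal representations of objects with piecewise C² singularities. *Comm. Pure Appl. Math.* 57 (2004).
6. L. Rudin, S. Osher, E. Fatemi. Nonlinear total variation based noise removal algorithms. *Physica D* 60 (1992).
7. J.-C. Hütter, P. Rigollet. Optimal rates for total variation denoising. arXiv:1603.09388.
8. M. del Álamo, H. Li, A. Munk. Frame-constrained total variation regularization for white noise regression. arXiv:1807.02038.
9. S. Chatterjee, S. Goswami. New risk bounds for 2D total variation denoising. arXiv:1902.01215.
10. T. Zhang. Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising. arXiv:2611.40270.
11. T. Leighton, P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* 9 (1989).
12. J. Ding, M. Wirth. Correlation length of the two-dimensional random field Ising model via greedy lattice animal. *Duke Math. J.* 172 (2023).
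13. F. Otto, M. Palmieri, C. Wagner. On minimizing curves in a Brownian potential. arXiv:2503.12471.
14. X. Cheng, F. Otto, M. Palmieri. Asymptotics of a planar isoperimetric problem with a white-noise volume term. arXiv:2609.08726.
15. D. Kirkpatrick. Optimal search in planar subdivisions. *SIAM J. Comput.* 12 (1983).
16. M. Burger, S. Osher. Convergence rates of convex variational regularization. *Inverse Problems* 20 (2004).
17. B. Dembin, D. Elboim, D. Hadas, R. Peled. Minimal surfaces in random environment. arXiv:2401.06768.
18. A. Chambolle, V. Caselles, D. Cremers, M. Novaga, T. Pock. An introduction to total variation for image analysis. In *Theoretical Foundations and Numerical Methods for Sparse Recovery*, De Gruyter, 2010.
19. A. Cohen, R. DeVore, P. Petrushev, H. Xu. Nonlinear approximation and the space BV(ℝ²). *Amer. J. Math.* 121 (1999).
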